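# Killing tensors of all degrees on two-step nilmanifolds: decomposability and infinite generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Barco and Moroianu found left-invariant quadratic Killing tensors on two-step nilpotent Lie groups that are not generated by Killing vector fields and parallel tensors. We show that, in general, no finite set of Killing tensors of any degrees generates the left-invariant ones. We obtain a compact nilmanifold, and also a seven-dimensional Heisenberg group, whose algebras of Killing tensors are not finitely generated. We determine all Killing tensors on Heisenberg groups. Apart from some cases of dimension at most 15, we classify the two-step nilpotent groups on which every Killing tensor is decomposable.

## 1. Introduction

A *Killing tensor of degree $D$* on a Riemannian manifold $M$ is a smooth function on $TM$ that is a homogeneous polynomial of degree $D$ on each fibre and is constant along the geodesic flow. Killing tensors span a graded algebra $\mathcal K(M)$. Killing vector fields and parallel symmetric tensors generate the subalgebra $\mathcal D(M)$ of *decomposable* tensors.

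Throughout, $N$ is a simply connected, non-abelian, two-step nilpotent Lie group with a left-invariant metric $g$. We write $\mathcal I(N)\subset\mathcal K(N)$ for the algebra of left-invariant Killing tensors.

### Previous results

Del Barco and Moroianu [dBM] gave a decomposability criterion for left-invariant Killing tensors of degree 2 on $N$. They proved that all of these are decomposable if $\dim N\le7$, and constructed indecomposable ones in every dimension at least 8. Left-invariant quadratic Killing tensors on Heisenberg groups had been described in [KOR]. Berto-Cuevas, del Barco and Moroianu [BBM] proved that on almost abelian groups the left-invariant Killing tensors of every degree are decomposable.

Indecomposable quadratic Killing tensors also exist on some symmetric spaces, including quaternionic projective spaces [MN1]. On the latter, the whole algebra is generated in degrees at most 2 [DN].

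Problem 60 of the recent list [P] asks for a description of Killing tensors of arbitrary degree on nilpotent and solvable groups, and for when new generators of higher degree occur. I know of no earlier example of a Riemannian manifold for which $\mathcal K(M)$ is not finitely generated.

### New results

Let $\mathfrak n$ be the Lie algebra of $N$. Put $\mathfrak z=[\mathfrak n,\mathfrak n]$ and $\mathfrak v=\mathfrak z^\perp$. The bracket is encoded by the injective linear map $\mathfrak z\to\mathfrak{so}(\mathfrak v)$, $z\mapsto J_z$, where
$$\langle J_zx,x'\rangle=\langle z,[x,x']\rangle .$$

The groups with one-dimensional centre are the Heisenberg groups $H(\omega)=H(\omega_1,\dots,\omega_n)$, given by
$$\mathfrak v=\mathbb C^n,\qquad \mathfrak z=\mathbb R,\qquad J_z=\mathrm i z\operatorname{diag}(\omega_1,\dots,\omega_n),\qquad\omega_j>0 .$$
Let $\nu_1,\dots,\nu_k$ be the *distinct* values among the frequencies $\omega_j$. For integer vectors write $|r|=\sum|r_s|$, and set
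$$\ell(\omega)=\inf\{|r| : 0\ne r\in\mathbb Z^k,\ \nu\cdot r=0\}\in\{3,4,\dots,\infty\}.$$

**Theorem A.**

1. The algebra of Killing tensors of the seven-dimensional group $H(7,15,26)$ is not finitely generated. For any $D_0$, there are also seven-dimensional Heisenberg groups with this property on which all Killing tensors of degree at most $D_0$ are decomposable.
2. There is an explicit group $N$ of dimension 20, with two-dimensional centre, such that no finitely generated subalgebra of $\mathcal K(N)$ contains $\mathcal I(N)$. It admits lattices $\Gamma$, and for each of them the algebra $\mathcal K(\Gamma\backslash N)$ of the compact quotient is not finitely generated.

Thus a single metric can require new generators in infinitely many degrees. Products with flat factors give examples in all larger dimensions. Dimension 7 is minimal among Heisenberg groups (Proposition 5), and the dimension of the centre in (2) is minimal (Section 3.3).

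**Theorem B.** Suppose that $\dim\mathfrak z=1$, or $\dim\mathfrak v\notin\{4,8\}$, or $\dim N\ge16$. Then every Killing tensor on $N$ is decomposable if and only if $N$ is a Heisenberg group whose distinct frequencies are linearly independent over $\mathbb Q$.

For Heisenberg groups, Propositions 3 and 4 list all Killing tensors and decide which are decomposable. They yield exact degree bounds.

**Theorem C.** The group $H(\omega)$ has an indecomposable Killing tensor of degree $D$ if and only if $D\ge\ell(\omega)-1$. It has a left-invariant one if and only if $D\ge\ell(\omega)$.

The next statement extends the dimension theorem of [dBM] to all degrees, with and without invariance.

**Corollary D.** For each fixed degree, the dimensions of the groups $N$ that carry an indecomposable Killing tensor of that degree are exactly the following.

| | degree 2 | each degree $\ge3$ |
|---|---|---|
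| left-invariant | $\ge8$ (due to [dBM]) | $\ge5$ |
| arbitrary | $\ge4$ | $\ge4$ |

I do not decide all the cases excluded from Theorem B, and I do not claim that dimension 20 is minimal.

The proof of Theorem A finds the Cox ring of a blown-up weighted projective plane inside an algebra of Killing tensors. The infinite generation of these Cox rings is due to Goto–Nishida–Watanabe [GNW] and González–Karu [GK]. For their connection with Hilbert's fourteenth problem, see [KM]. The resonant monomials of Section 3 are the classical integrals of the anisotropic oscillator [JH]. The integrals of Section 4 follow a pattern used for product manifolds in [MN2].

## 2. Preliminaries

We complexify all algebras of tensors. This affects none of the statements above, since one can take real and imaginary parts.

Use exponential coordinates $(x,u)\in\mathfrak v\oplus\mathfrak z$ on $N$, and write the left translate of a tangent vector to the identity as $(p,z)\in\mathfrak v\oplus\mathfrak z$. The generator $X$ of the geodesic flow satisfies [E]
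$$Xx=p,\qquad Xu=z+\tfrac12[x,p],\qquad Xp=J_zp,\qquad Xz=0. \tag{1}$$
The algebra $\mathcal I(N)$ is the kernel of $X$ on $\mathbb C[p,z]$. The functions
$$E=2\langle z,u\rangle+\langle x,p\rangle,\qquad h=2\|z\|^2+\|p\|^2$$
satisfy
$$XE=h,\qquad Xh=0. \tag{2}$$

Let $G$ be the compact group of orthogonal automorphisms of $\mathfrak n$. Its Lie algebra $\mathfrak g$ consists of the skew-symmetric derivations $A$, and these satisfy $[A|_{\mathfrak v},J_z]=J_{Az}$. By Wolf's theorem (see [dBM, §2]), the Killing vector fields, viewed as functions on $TN$, are spanned by the components of $z$, the components of $p-J_zx$, and
$$M_A=\langle Ax,p\rangle+\langle Au,z\rangle-\tfrac12\langle J_zx,Ax\rangle,\qquad A\in\mathfrak g. \tag{3}$$

**Lemma 1.** The algebra $\mathcal K(N)$ is the kernel of $X$ on $\mathbb C[x,u,p,z]$. For every lattice $\Gamma\subset N$, we have $\mathcal K(\Gamma\backslash N)=\mathcal I(N)$.

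*Proof.* Killing tensors of a fixed degree form a finite-dimensional space (see [T]), on which $N$ acts by left translations. A joint eigenvector has the form $e^{\lambda(x)}f(p,z)$, with $\lambda$ a complex linear form on $\mathfrak v$ and $f\neq0$. The Killing equation becomes $\lambda(p)f+Xf=0$. On $\mathbb C[p,z]$ the operator $X$ preserves the degree in $p$, so the terms of top degree in $p$ give $\lambda=0$.

Since $\mathfrak n$ is nilpotent, the representation is a sum of generalized weight spaces, each containing a joint eigenvector. It is therefore unipotent, and its matrix coefficients are polynomials in $(x,u)$. So every Killing tensor is polynomial. Conversely, $X$ raises the degree in $(p,z)$ by one, so its polynomial kernel is spanned by Killing tensors.

A lattice is Zariski dense in $N$ [R, Ch. II]. Hence a $\Gamma$-invariant polynomial tensor is left-invariant. ∎

Call $N$ *nonsingular* if $J_z$ is invertible for every $z\ne0$.

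**Lemma 2.** Parallel symmetric tensors on $N$ are left-invariant. If $N$ is nonsingular, they are polynomials in $g$.

*Proof.* A parallel tensor has constant norm. By Lemma 1, its coefficients in a left-invariant frame are bounded polynomials, hence constants.

If $N$ is nonsingular, then $\mathfrak n$ is not an orthogonal sum of two nonzero ideals, so $N$ is de Rham irreducible [dBM, Appendix]. Its Ricci curvature takes both signs [E], so it is not Einstein and hence not locally symmetric. By the Berger–Simons theorem [S], its holonomy group is transitive on the unit sphere. The second assertion follows. ∎

**Flat factors.** Restriction to the totally geodesic factor $N\subset N\times\mathbb R^r$ is a graded algebra homomorphism $\mathcal K(N\times\mathbb R^r)\to\mathcal K(N)$. It is left inverse to pullback, and it preserves left-invariance and decomposability. So indecomposable tensors, and the failures of finite generation in Theorem A, persist under products with $\mathbb R^r$.

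## 3. Heisenberg groups

### 3.1. All Killing tensors

Let $N=H(\omega)$, with complex coordinates $x_j,p_j$. We let $j$ range over $\pm1,\dots,\pm n$, with $x_{-j}=\bar x_j$, $p_{-j}=\bar p_j$ and $\omega_{-j}=-\omega_j$. Put
$$y_j=\mathrm i\omega_jx_j,\qquad q_j=p_j-zy_j,\qquad \mathcal P=\mathbb C[z,y,p].$$
On $\mathcal P$ we have $X=\mathrm i\partial$, where
$$\partial y_j=\omega_jp_j,\qquad \partial p_j=z\omega_jp_j,\qquad \partial z=\partial q_j=0. \tag{4}$$
In particular, $X$ is diagonalizable on $\mathbb C(z)[p,q]$.

Killing tensors do not depend on $u$. Indeed, write one as $\sum_{i\le r}F_iE^i$ with $F_i\in\mathbb C(z)[p,q]$ and $F_r\ne0$. If $r\ge1$, then (2) gives $XF_r=0$ and $XF_{r-1}=-rhF_r$. The nonzero element $hF_r$ would then lie in both the kernel and the image of a diagonalizable operator, which is impossible. Thus
$$\mathcal K(N)=\ker(\partial:\mathcal P\to\mathcal P). \tag{5}$$

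Give $y_j$ and $p_j$ the *multidegree* equal to the $j$-th basis vector of $\mathbb Z^{2n}$, and give $z$ multidegree 0. The derivation $\partial$ preserves multidegree, so $\mathcal K(N)$ is graded by it. For $d\in\mathbb N^{2n}$, let
$$\square_d=\{m\in\mathbb Z^{2n}:0\le m_j\le d_j\text{ for all }j\}.$$
We use multi-index notation for powers and binomial coefficients.

**Proposition 3.** The Killing tensors of degree $D$ and multidegree $d$ are exactly
$$F_\phi=z^{D-|d|}\sum_{m\in\square_d}(-1)^{|d-m|}\binom dm\phi(m)\,p^mq^{d-m},$$
where $\phi:\square_d\to\mathbb C$ is the restriction of a polynomial of degree at most $D$ and $\phi(m)=0$ whenever $\omega\cdot m\ne0$.

*Proof.* The elements of $\mathcal P$ of multidegree $d$ and degree $D$ in $(p,z)$ have the basis $z^{D-|e|}p^ey^{d-e}$, where $e\in\square_d$ and $|e|\le D$. For the same $e$, the functions $\phi_e(m)=\binom me/\binom de$ form a basis of the restrictions to $\square_d$ of polynomials of degree at most $D$. The binomial theorem gives
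$$z^{D-|e|}p^ey^{d-e}=z^{D-|d|}p^e(p-q)^{d-e}=F_{\phi_e}.$$
Now apply (5) and $\partial(p^mq^{d-m})=z(\omega\cdot m)p^mq^{d-m}$. ∎

### 3.2. The decomposability criterion

Define $\pi:\mathbb Z^{2n}\to\mathbb Z^k$ by
$$\pi_s(m)=\sum_{j>0,\ \omega_j=\nu_s}(m_j-m_{-j}).$$
Then $\omega\cdot m=\nu\cdot\pi(m)$ and $|\pi(m)|\le|m|$.

**Proposition 4.** A Killing tensor on $H(\omega)$ is decomposable if and only if every monomial $z^ip^mq^{m'}$ in its expansion in $\mathbb C[z^{\pm1},p,q]$ satisfies $\pi(m)=0$.

*Proof.* Write $\partial=\sum_s\partial_s$, where $\partial_s$ acts on the variables with $|\omega_j|=\nu_s$. The claim is that $\mathcal D(N)=\bigcap_s\ker\partial_s$.

The functions $z$, $q_j$ and
$$M_{ij}=\frac{p_ip_{-j}-q_iq_{-j}}z=y_ip_{-j}+q_iy_{-j}\qquad(i,j>0,\ \omega_i=\omega_j)$$
are linearly independent Killing vector fields. They form a basis by (3), because $\mathfrak g=\bigoplus_s\mathfrak u(n_s)$, where $n_s$ is the multiplicity of $\nu_s$. Moreover,
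$$g=z^2+\sum_{j>0}(zM_{jj}+q_jq_{-j}).$$
By Lemma 2, $\mathcal D(N)=\mathbb C[z,q,M]$. This algebra is killed by every $\partial_s$.

For the converse, write $\mathcal P$ as the tensor product over $\mathbb C[z]$ of the polynomial rings $\mathcal P_s$ belonging to the distinct frequencies. Torsion-free $\mathbb C[z]$-modules are flat, so
$$\bigcap_s\ker\partial_s=\bigotimes_s\ker(\partial_s|_{\mathcal P_s}).$$
We may therefore assume that all frequencies are equal.

Let $Y$ be the variety of complex $(n+1)\times(n+1)$ matrices of rank at most 2. It is irreducible and normal, of dimension $4n$ [BV]. Consider the vectors and covectors in $\mathbb C^2$
$$v_0=\binom{-z}{1},\qquad v_i=\binom{q_i}{y_i},\qquad \psi_0=(1,0),\qquad \psi_j=(y_{-j},p_{-j}),$$
where $1\le i,j\le n$. Their $4n+1$ nonconstant entries are free generators of $\mathcal P$. Define $\mu:\mathbb C^{4n+1}\to Y$ by $\mu_{ij}=\psi_j(v_i)$. Then
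$$\mu_{00}=-z,\qquad \mu_{i0}=q_i,\qquad\mu_{0j}=q_{-j},\qquad\mu_{ij}=M_{ij},$$
so $\mu^*\mathbb C[Y]=\mathcal D(N)$.

Any pair consisting of a nonzero vector and a nonzero covector takes the form $(v_0,\psi_0)$ in a suitable basis of $\mathbb C^2$. Hence the image of $\mu$ contains all matrices in $Y$ whose zeroth row and zeroth column are both nonzero. The remaining matrices form a set of dimension $4n-2$.

Let $F\in\ker\partial$. It is a polynomial in $z^{\pm1}$, $q$ and the products $p_ip_{-j}=zM_{ij}+q_iq_{-j}$. So $F=\mu^*f$ for a rational function $f$ on $Y$. Suppose that $f$ has a pole along a prime divisor. A general point of this divisor lies in the image of $\mu$, and $1/f$ is regular and vanishes there. At a preimage of that point, this contradicts $F\cdot\mu^*(1/f)=1$. By normality, $f\in\mathbb C[Y]$, and so $F\in\mathcal D(N)$. ∎

### 3.3. Proof of Theorem C

Write $\ell=\ell(\omega)$. If $\ell=\infty$, then $\omega\cdot m=0$ implies $\pi(m)=0$, and $\mathcal K(N)=\mathcal D(N)$. Assume $\ell<\infty$.

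The algebra $\mathcal I(N)$ is spanned by the monomials $z^ip^m$ with $\omega\cdot m=0$. If also $\pi(m)\ne0$, then $|m|\ge\ell$. So left-invariant Killing tensors of degree less than $\ell$ are decomposable.

A shortest relation among the $\nu_s$ equals $\pi(m)$ for some $m\in\mathbb N^{2n}$ with $|m|=\ell$. By Proposition 4, for every $i\ge0$ the Killing tensors
$$z^ip^m\qquad\text{and}\qquad z^i\,\frac{p^m-q^m}{z}$$
are indecomposable. Their degrees are $\ell+i$ and $\ell-1+i$, and the first is left-invariant.

It remains to show that an indecomposable $F_\phi$ has $D\ge\ell-1$. If a polynomial is nonzero at exactly one lattice point of a box with side lengths $s_j$, then its degree is at least $\sum s_j$, because its iterated finite difference of order $(s_j)$ is nonzero. We apply this to $\phi$, whose support is not contained in $\ker\pi$.

If $\pi$ is constant on the support, choose $m$ in the support with $|m|$ minimal. It is the only point of the support in $\square_m$. Hence $D\ge|m|\ge\ell$.

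Otherwise choose $m,m'$ in the support with $\pi(m)\ne\pi(m')$ and $|m-m'|$ minimal. The box with opposite corners $m,m'$ contains no third point of the support: such a point would be closer to both, and its image under $\pi$ would differ from that of at least one. Shorten one side of this box by 1 so as to exclude $m'$. This gives $D\ge|m-m'|-1\ge\ell-1$. ∎

The monomial description and Gordan's lemma also show that $\mathcal I(H(\omega))$ is finitely generated for every $\omega$. So Theorem A(2) cannot hold with a one-dimensional centre.

### 3.4. Dimension at most five

**Proposition 5.** If $\dim H(\omega)\le5$, then $\mathcal K(H(\omega))$ is generated by Killing vector fields and at most two further tensors.

*Proof.* We may assume $\ell<\infty$. Then $n=2$ and $\omega_1:\omega_2=a:b$ with distinct coprime positive integers $a,b$. The monomials $p^m$ with $\omega\cdot m=0$ are products of
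$$f_1=p_1p_{-1},\qquad f_2=p_2p_{-2},\qquad f_3=p_1^bp_{-2}^a,\qquad f_4=p_{-1}^bp_2^a.$$
These satisfy $f_3f_4=f_1^bf_2^a$. Put $F_i=(f_i(p)-f_i(q))/z$ and $\mathcal A=\mathbb C[z,q,F_1,\dots,F_4]$. Here $F_1,F_2$ are Killing vector fields, and $\mathcal A\subset\mathcal K\subset\mathcal A[1/z]$. It therefore suffices to prove $\mathcal A\cap z\mathcal P=z\mathcal A$.

Consider the map $\mathbb C[q,T_1,\dots,T_4]\to\mathcal P/z\mathcal P=\mathbb C[q,y]$ that sends $T_i$ to the class of $F_i$, namely $(df_i)_q(y)$. The differentials $df_1,df_2,df_3$ are generically independent, so the kernel is a prime ideal of height at most one. It contains
$$\Lambda=f_4T_3+f_3T_4-bf_1^{b-1}f_2^aT_1-af_1^bf_2^{a-1}T_2,$$
with all $f_i$ evaluated at $q$. This polynomial is irreducible, since it is linear in $T$ and $f_3(q),f_4(q)$ are coprime. So it generates the kernel.

Substitute $f_i(p)=f_i(q)+zF_i$ into $f_3f_4=f_1^bf_2^a$ and divide by $z$. This gives $\Lambda(q,F)\in z\mathcal A$, which proves the required equality. ∎

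## 4. Arbitrary two-step groups

### Proof of Theorem B

Theorem C settles the Heisenberg case. Assume $\mathcal K(N)=\mathcal D(N)$. We show that either $N$ is a Heisenberg group, or $\dim\mathfrak v\in\{4,8\}$ and $2\le\dim\mathfrak z<\dim\mathfrak v$.

For a $G$-invariant polynomial $f$ on $\mathfrak z$, define the derivation
$$Z_f=\sum_i\frac{\partial f}{\partial z_i}\frac{\partial}{\partial u_i}$$
in orthonormal coordinates. We have $Z_fM_A=-\langle\nabla f,Az\rangle=0$. By (3) and Lemma 2, $Z_f$ kills $\mathcal D(N)$. After clearing denominators, our assumption gives
$$F\in\mathbb C(z)[x,u,p],\quad XF=0\quad\Longrightarrow\quad Z_fF=0. \tag{6}$$

**Step 1: $J_z$ is generically invertible.** The matrix $J_z$ is semisimple over $\mathbb R(z)$. Indeed, a nilpotent polynomial in it is a normal matrix at real $z$, and hence vanishes. Let $\Pi$ be the projection onto its kernel along its image, a matrix over $\mathbb R(z)$. By (1) and (2), $X$ kills the components of
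$$E\,\Pi p-h\,\Pi x. \tag{7}$$
For $f=\|z\|^2/2$, applying $Z_f$ gives $2\|z\|^2\Pi p$. Thus $\Pi=0$ by (6).

If $\dim\mathfrak z=1$, it follows that $N$ is a Heisenberg group. From now on, assume $\dim\mathfrak z\ge2$.

**Step 2: $N$ is nonsingular.** Since $X(x-J_z^{-1}p)=0$, the operator $X$ is semisimple on linear forms in $(x,p)$ over $\mathbb C(z)$, and hence on quadratic forms. So we can write
$$\tfrac12[x,p]=Q_0+XQ_1,\qquad XQ_0=0,$$
with $\mathfrak z$-valued quadratic forms $Q_0,Q_1$ in $(x,p)$ over $\mathbb C(z)$. Put $U=u-Q_1$ and $V=z+Q_0$. Then $XU=V$ and $XV=0$, so $X(U_iV_j-U_jV_i)=0$. Apply (6) and set $x=p=0$ to get
$$z_j\frac{\partial f}{\partial z_i}-z_i\frac{\partial f}{\partial z_j}=0.$$
Thus every $G$-invariant polynomial on $\mathfrak z$ is constant on spheres. Invariant polynomials separate the orbits of a compact group, so $G$ is transitive on the unit sphere of $\mathfrak z$. By Step 1, $N$ is nonsingular.

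Write $\dim\mathfrak v=2n$. The Pfaffian of $J_z$ has degree $n$ and no zero on the connected set $\mathfrak z\setminus\{0\}$, so $n$ is even. Also, for $x\neq0$ the map $z\mapsto J_zx$ embeds $\mathfrak z$ in $x^\perp\subset\mathfrak v$, so $\dim\mathfrak z<\dim\mathfrak v$. It remains to prove $n\le4$.

**Step 3: the centralizer of $J_z$.** The action of $X$ on quadratic forms in $p$ is a matrix depending linearly on $z$. Fix $z^0\ne0$ at which its rank is maximal. Put $J=J_{z^0}$ and $\mathfrak g_0=\{A\in\mathfrak g:Az^0=0\}$. We claim that
$$\{B\in\mathfrak{so}(\mathfrak v):[B,J]=0\}=\mathfrak g_0|_{\mathfrak v}+\mathbb RJ. \tag{8}$$
The inclusion $\supset$ is clear. If $B$ belongs to the left side, then $BJ^{-1}$ is symmetric, and $X$ kills $\langle BJ^{-1}p,p\rangle$ at $z=z^0$. By Cramer's rule and maximality of the rank, this form is the value at $z^0$ of some $F(p,z)\in\mathcal I(N)$.

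Restrict functions to the set
$$z=z^0,\qquad x=J^{-1}p,\qquad u=u(p),$$
where $u(p)$ is chosen so that $M_A=0$ for all $A$ in a fixed complement of $\mathfrak g_0$ in $\mathfrak g$. This is possible by (3), since $A\mapsto Az^0$ is injective on that complement. On this set,
$$p-J_zx=0,\qquad g=\|z^0\|^2+\|p\|^2,\qquad M_A=\tfrac12\langle AJ^{-1}p,p\rangle\quad(A\in\mathfrak g_0).$$
Since $F$ is decomposable, Lemma 2 shows that $\langle BJ^{-1}p,p\rangle$ is a polynomial in $\|p\|^2$ and these forms $M_A$. By homogeneity it is a linear combination of them. This proves (8).

**Step 4: $n\le4$.** Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak{so}(\mathfrak v)$ containing $J$, with invariant planes $\mathfrak v_1,\dots,\mathfrak v_n$. By (8), $\mathfrak t'=\mathfrak t\cap\mathfrak g_0|_{\mathfrak v}$ has codimension at most one in $\mathfrak t$. It normalizes $W=\{J_z:z\in\mathfrak z\}$.

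The roots $\pm e_i\pm e_j$ all lie on one sphere, and a line meets a sphere in at most two points. Hence at most two roots have any given restriction to $\mathfrak t'$. A root vector for $\pm e_i\pm e_j$ vanishes on $\mathfrak v_l$ for $l\ne i,j$.

Suppose $W\otimes\mathbb C$ contains a vector of nonzero $\mathfrak t'$-weight. That vector is a sum of at most two root vectors. So it vanishes on all but at most four of the planes, as do its real and imaginary parts. One of these parts is a nonzero, hence invertible, element of $W$. Thus $n\le4$.

Otherwise $W\otimes\mathbb C$ lies in the sum of $\mathfrak t\otimes\mathbb C$ and at most one pair of opposite root spaces. If $n\ge3$, then $W$ preserves some plane $\mathfrak v_l$. Since $\dim W\ge2>\dim\mathfrak{so}(2)$, a nonzero element of $W$ vanishes on that plane, contradicting nonsingularity. ∎

### Proof of Corollary D

In dimension 3 we have $N=H(\omega_1)$, and $\mathcal K=\mathcal D$ by Theorem C.

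In dimension 4 we have $N=H(\omega_1)\times\mathbb R$. Here $\mathcal I(N)$ is generated by $g$ and the two central Killing vector fields, so it consists of decomposable tensors. On the other hand, $\Pi$ is a constant projection of rank one. The product of (7) with $z^{D-2}$ is therefore a Killing tensor of degree $D\ge2$. It is not killed by $Z_{z^2/2}$, so it is indecomposable.

Finally, $\ell(1,2)=3$. By Theorem C, the five-dimensional group $H(1,2)$ has left-invariant indecomposable Killing tensors in every degree at least 3. Flat factors give all larger dimensions. ∎

## 5. Infinite generation

### 5.1. An algebraic model

Let $a,b,c$ be pairwise coprime positive integers, and give variables $T_1,T_2,T_3$ the weights $a,b,c$. For $r\ge0$ and $k\in\mathbb Z$, let $V_{r,k}$ be the space of weighted homogeneous complex polynomials of degree $rabc$ that vanish to order at least $k$ at $(1,1,1)$. For $k\le0$ there is no vanishing condition. The bigraded algebra
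$$\operatorname{Cox}(a,b,c)=\bigoplus_{r\ge0,\ k\in\mathbb Z}V_{r,k}$$
is a Cox ring, in the sense of [GK, §1], of the blow-up of $\mathbb P(a,b,c)$ at $[1:1:1]$. It is the one defined by the pullback of $\mathcal O(abc)$ and the exceptional divisor. We use the following published result.

**Theorem ([GNW]; [GK, §1]).** The algebra $\operatorname{Cox}(a,b,c)$ is not finitely generated for
$$(a,b,c)=(7t-3,\ 8t-3,\ (5t-2)t),\qquad t\ge4,\quad 3\nmid t, \tag{9}$$
nor for $(a,b,c)=(7,15,26)$.

The family is due to [GNW] and the last triple to [GK]. Fix one of these triples, and put
$$\alpha=(a,b,-c),\qquad d^0=(bc,ac,ab).$$
On $S=\mathbb C[\epsilon,y_1,y_2,y_3,p_1,p_2,p_3]$, consider the derivation
$$\partial y_j=\alpha_jp_j,\qquad\partial p_j=\epsilon\alpha_jp_j,\qquad\partial\epsilon=0. \tag{10}$$
It preserves the $\mathbb Z^3$-multidegree, defined as in Section 3.1. Let
$$R=\bigoplus_{r\ge0}(\ker\partial)_{rd^0}.$$

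**Lemma 6.** The algebra $R$ is isomorphic to $\operatorname{Cox}(a,b,c)$, and $R/\epsilon R$ is not Noetherian.

*Proof.* Put $q_j=p_j-\epsilon y_j$. After inverting $\epsilon$, the kernel in multidegree $rd^0$ has a $\mathbb C[\epsilon^{\pm1}]$-basis consisting of the monomials
$$p^mq^{rd^0-m},\qquad 0\le m\le rd^0,\qquad am_1+bm_2=cm_3.$$
These correspond bijectively to the monomials $T_1^{m_1}T_2^{m_2}T_3^{rab-m_3}$ of weighted degree $rabc$. Every element of this localized kernel is therefore uniquely a finite sum $\sum_k\epsilon^{-k}\widehat f_k$ with $f_k\in V_{r,0}$, where
$$\widehat f=(q_1^{bc}q_2^{ac}p_3^{ab})^r\,f\!\left(\frac{p_1}{q_1},\frac{p_2}{q_2},\frac{q_3}{p_3}\right).$$
The summands are homogeneous of different degrees in $(\epsilon,p)$. So the sum lies in $S$ exactly when each summand does.

The elements $\epsilon,y_1,y_2,y_3,q_1,q_2,p_3$ are free generators of $S$. In these coordinates,
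$$\widehat f=(q_1^{bc}q_2^{ac}p_3^{ab})^r\,f\!\left(1+\epsilon\frac{y_1}{q_1},\ 1+\epsilon\frac{y_2}{q_2},\ 1-\epsilon\frac{y_3}{p_3}\right).$$
By Taylor's formula, the $\epsilon$-adic order of $\widehat f$ equals the order of vanishing of $f$ at $(1,1,1)$. Thus $\epsilon^{-k}\widehat f\in S$ if and only if $f\in V_{r,k}$. The maps $V_{r,k}\ni f\mapsto\epsilon^{-k}\widehat f$ respect products, and together they give the isomorphism.

Now grade $S$ by $\deg\epsilon=\deg y_j=1$ and $\deg p_j=2$. Then $R$ is a graded subalgebra with $\mathbb C$ in degree zero. If $R/\epsilon R$ were Noetherian, it would be finitely generated. Lifts of its homogeneous generators, together with $\epsilon$, would generate $R$, by induction on degree. This contradicts the quoted theorem. ∎

We also need a standard observation.

**Lemma 7.** Let $\mathcal A$ be a Noetherian ring graded by an abelian group. The sum $\mathcal A'$ of the components whose degrees lie in a given subgroup is Noetherian.

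*Proof.* The projection $\mathcal A\to\mathcal A'$ is $\mathcal A'$-linear. Hence $I\mathcal A\cap\mathcal A'=I$ for every ideal $I$ of $\mathcal A'$, and ascending chains of such ideals stabilize. ∎

### 5.2. Proof of Theorem A(1)

On $H(a,b,c)$, the variables with indices $1,2,-3$ have frequencies $a,b,-c$. On these variables, (4) is the derivation (10) with $\epsilon=z$. By (5), $R$ is the sum of the components of $\mathcal K(H(a,b,c))$ whose multidegrees lie in a cyclic subgroup of $\mathbb Z^6$.

By Lemma 6, $R$ is not Noetherian. By Lemma 7, neither is $\mathcal K(H(a,b,c))$, so it is not finitely generated.

The three polynomials in $t$ in (9) are linearly independent. Hence each nonzero integer vector is a relation among their values for only finitely many $t$. It follows that $\ell\to\infty$ along this family, and Theorem C gives the second assertion. ∎

### 5.3. Proof of Theorem A(2)

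Take $(a,b,c)=(7,15,26)$ and put $\beta=(a,b,-2c)$, so that $\beta\cdot d^0=0$. Let $\mathfrak z=\mathbb R^2$ and $\mathfrak v=\mathbb C^3\oplus\mathbb C^3\oplus\mathbb C^3$, with their standard real inner products. Define $N$ by $J_z=\mathrm iL(z)$, where
$$L(z)=\bigoplus_{j=1}^3\bigl(\alpha_jC(z)+\beta_jz_1I_3\bigr),\qquad
C(z)=\begin{pmatrix}0&0&z_1\\0&0&z_2\\z_1&z_2&z_1\end{pmatrix}.$$
The characteristic polynomial of $C(z)$ is $\lambda(\lambda^2-z_1\lambda-z_1^2-z_2^2)$. At the complex point $z=(1,\mathrm i)$, the eigenvalues of $L$ are therefore $\beta_j$ and $\alpha_j+\beta_j$, which are all nonzero. In particular $\det L\not\equiv0$, so the centre is $\mathfrak z$. The group has dimension 20. Its structure constants are integers, so it admits lattices by Malcev's criterion [R, Ch. II].

We examine the Killing equation along a formal curve through $(1,\mathrm i)$, where two eigenvalues of $C$ collide. Let $\mathcal O=\mathbb C[[\epsilon]]$, and choose $\zeta\in\mathcal O$ with
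$$\zeta^2=\epsilon^2-\epsilon-1,\qquad\zeta(0)=\mathrm i.$$
Then $C(1,\zeta)$ has the eigenvalues $0,\epsilon,1-\epsilon$. So $L_0=L(1,\zeta)$ is invertible over $\mathcal O$ and diagonalizable over its fraction field.

In this subsection we write $w\in\mathbb C^9$ for the velocity variable called $p$ in (1). Let $\delta$ be the $\mathcal O$-linear derivation of $\mathcal O[w]$ with $\delta w=L_0w$, and put $\mathcal B=\ker\delta$.

**Step 1: $\mathcal B$ is not Noetherian.** On a single block, consider the derivation $\delta_0w=C(1,\zeta)w$ and the linear forms
$$y=w_3+(\epsilon-1)w_1,\qquad p=w_1+\zeta w_2+\epsilon w_3,\qquad v=w_1+\zeta w_2+(1-\epsilon)w_3.$$
They are independent modulo $\epsilon$, so they form an $\mathcal O$-basis of the linear forms. Using $1+\zeta^2=\epsilon^2-\epsilon$, we find
$$\delta_0y=p,\qquad\delta_0p=\epsilon p,\qquad\delta_0v=(1-\epsilon)v.$$

Let $y_j,p_j,v_j$ be these forms on the $j$-th block. Grade $\mathcal O[w]$ by $\mathbb Z^3\times\mathbb Z^3$, using the degrees in the three pairs $(y_j,p_j)$ and in the three variables $v_j$. The derivation $\delta$ preserves this grading.

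In degree $(rd^0,0)$, the scalar terms $\beta_jI_3$ contribute multiplication by $r\,\beta\cdot d^0=0$. In that degree, $\delta$ is therefore the derivation (10). Since $\mathcal O$ is flat over $\mathbb C[\epsilon]$,
$$\bigoplus_{r}\mathcal B_{(rd^0,0)}=\mathcal O\otimes_{\mathbb C[\epsilon]}R.$$
The quotient of this ring by $\epsilon$ is $R/\epsilon R$. By Lemmas 6 and 7, $\mathcal B$ is not Noetherian.

**Step 2: there is an algebra homomorphism $\rho:\mathcal K(N)\to\mathcal B$.** By Lemma 1, any $F\in\mathcal K(N)$ is a polynomial in $x,\bar x,w,\bar w,u,z$, which we treat as independent variables. Make the substitution
$$\sigma:\qquad\bar x=\bar w=0,\qquad z=(1,\zeta),\qquad x=(\mathrm iL_0)^{-1}w.$$
Each $J_z$ is complex linear, so every term of the bracket $[x,w]$ contains a barred variable. Thus $\sigma$ kills this bracket. Checking (1) on the generators now gives
$$\sigma\circ X=(\mathrm i\delta+\eta)\circ\sigma,\qquad\text{where }\ \eta=\frac{\partial}{\partial u_1}+\zeta\frac{\partial}{\partial u_2}$$
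and $\delta$ is extended to $\mathcal O[w,u]$ by $\delta u=0$.

Hence $\mathrm i\delta(\sigma F)=-\eta(\sigma F)$. The derivation $\eta$ is locally nilpotent and commutes with $\delta$, so some power of $\delta$ kills $\sigma F$. As $\delta$ is diagonalizable over the fraction field of $\mathcal O$, we get $\delta(\sigma F)=0$. We may therefore define
$$\rho(F)=(\sigma F)|_{u=0}\in\mathcal B.$$

**Step 3: $\rho(\mathcal I(N))$ spans $\mathcal B$ over $\mathcal O$.** The map $\mathbb C[s]\to\mathcal O$, $s\mapsto\zeta$, is injective. So $\mathcal O$ is torsion-free, hence flat, over $\mathbb C[s]$. It follows that $\mathcal B$ is spanned over $\mathcal O$ by the elements $f(\zeta,w)$, where $f\in\mathbb C[s,w]$ is killed by the $\mathbb C[s]$-linear derivation $w\mapsto L(1,s)w$.

For such an $f$ and large $e$, put $F=z_1^ef(z_2/z_1,w)$. This is a polynomial in $(z,w)$, and $XF=0$ because $L(z)=z_1L(1,z_2/z_1)$. Thus $F\in\mathcal I(N)$ and $\rho(F)=f(\zeta,w)$.

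**Conclusion.** Suppose that $\mathcal I(N)\subset\mathbb C[F_1,\dots,F_m]$ for some $F_i\in\mathcal K(N)$. By Steps 2 and 3,
$$\mathcal B=\mathcal O[\rho(F_1),\dots,\rho(F_m)].$$
This ring is Noetherian by Hilbert's basis theorem, contradicting Step 1. So no finitely generated subalgebra of $\mathcal K(N)$ contains $\mathcal I(N)$.

In particular, $\mathcal I(N)$ is not finitely generated. By Lemma 1, it equals $\mathcal K(\Gamma\backslash N)$ for every lattice $\Gamma$. ∎
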